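# A short proof of Lipschitz stability for quasilinear variational wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai, Chen and Shen proved that conservative solutions of a general one-dimensional variational wave equation depend Lipschitz continuously on their data in a Finsler transport distance. We give a short proof for the same distance. In square-root variables the seven terms of the Finsler norm collapse to one, which satisfies a differential inequality requiring no cancellation. The divergence theorem then carries the estimate through singularities of any type.

## 1. Introduction

Consider

$$
(\alpha^2u_t+\beta u_x)_t+(\beta u_t-\gamma^2u_x)_x=\alpha\alpha_uu_t^2+\beta_uu_tu_x-\gamma\gamma_uu_x^2, \tag{1}
$$

with data $(u_0,u_1)\in H^1\times L^2$. The energy is $\int(\alpha^2u_t^2+\gamma^2u_x^2)\,dx$, and the characteristic speeds are $\lambda_{1,2}=(\beta\mp\sqrt{\beta^2+\alpha^2\gamma^2})/\alpha^2$. We use two hypotheses.

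**(H)** The functions $\alpha,\beta,\gamma$ of $(x,u)$ are smooth and bounded, with bounded first and second derivatives, and $\inf\alpha,\ \inf\gamma>0$.

**(G)** For $i=1,2$, we have $\nabla\partial_u\lambda_i\ne0$ wherever $\partial_u\lambda_i=0$.

**Known results.** Hu [Hu] constructed global conservative solutions by the method of Bressan and Zheng [BZ]. Uniqueness is proved in [CCDS]. Bressan and Chen [BC2] found a Lipschitz distance for $u_{tt}=c(u)(c(u)u_x)_x$, and Cai, Chen and Shen [CCS] constructed one, denoted $d$, for (1).

Both proofs have three stages:

1. Differentiate each term of the norm in the variables $(x,t)$, using exact cancellations, interaction potentials and a hierarchy of weights $\kappa_j$.
2. Prove generic regularity by Thom's transversality theorem, as in [BC1].
3. Carry the estimate across the generic singular curves.

Later work [CCS2, CHS] follows the same framework, and I know of no other proof.

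The distance $d$ is an infimum of lengths over paths with generic singularities. Let $d_*$ be the same infimum with no restriction on singularities. Both are defined in §2.3. We write $u(t)$ for $(u,u_t)(t)$.

**Theorem.** *Assume (H). Fix $T,E>0$ and any positive weights $\kappa_0,\dots,\kappa_6$. There is a constant $C$ such that, for $0\le t\le T$ and all conservative solutions $u,\hat u$ with data in $H^1\times L^2$ and energy at most $E$:*

*(a) $d_*(u(t),\hat u(t))\le C\,d_*(u(0),\hat u(0))$.*

*(b) If (G) holds, then $d_*\le d\le Cd_*$, and*

$$d(u(t),\hat u(t))\le C\,d(u(0),\hat u(0)).$$

The last inequality is the main theorem of [CCS], their Theorem 1.1.

**What is new.** The whole stability estimate consists of Lemmas 1 and 2 and Proposition 3. It needs no cancellations, no choice of weights and no information about singularities. Part (a), which does not assume (G), and the freedom in the weights are also new. Section 4 serves only to match the narrower class of paths in [CCS], by a dimension count at one fixed time. The generic regularity theorem of [CCS] is neither used nor reproved.

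**Two points about the statement in [CCS].** That paper lists bounds only on first derivatives, but its Section 4 also bounds second derivatives by constants, through its coefficients $A_i,B_i$. We state this in (H), and the Appendix shows that it cannot be dropped. Also, its definition of $d$ for rough data requires a choice of approximating sequences. Our proof covers every choice (§5).

Throughout, $C$ depends only on $T$, $E$, the weights and the bounds in (H). We write $f\asymp g$ for $f/C\le g\le Cf$.

## 2. The setting

### 2.1. Characteristic coordinates

Put $c_i=\alpha\lambda_i$ and $k=c_2-c_1$, so that $-c_1,c_2,k\asymp1$. For $i=1,2$ put

$$
a_i=-\frac{\alpha\,\partial_u\lambda_i}{2k},\quad e_i=\frac{\alpha\,\partial_x\lambda_i}{2},\quad e_0=\frac{c_1\partial_xc_2-c_2\partial_xc_1}{2k},\quad b=-\frac{\partial_x(\alpha k)}{2\alpha k}.
$$

In terms of $R=\alpha u_t+c_2u_x$ and $S=\alpha u_t+c_1u_x$, equation (1) reads

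$$
\begin{aligned}
\alpha R_t+c_1R_x&=(a_1R-a_2S)(R-S)+c_2bS+(e_0-e_1)R,\\
\alpha S_t+c_2S_x&=-(a_1R-a_2S)(R-S)+c_1bR+(e_0-e_2)S.
\end{aligned}
$$

Take coordinates with $X_t+\lambda_1X_x=0=Y_t+\lambda_2Y_x$ and $X_x>0>Y_x$. Set

$$
Z=(t,x,u),\qquad \psi=\frac{(1,R)}{\sqrt{X_x}},\qquad \phi=\frac{(1,S)}{\sqrt{-Y_x}},\qquad p=|\psi|^2,\qquad q=|\phi|^2.
$$

With $\omega=\psi_2\phi_1-\psi_1\phi_2$, the chain rule gives

$$
\begin{aligned}
kZ_X&=\psi_1\,(\alpha\psi_1,\,c_2\psi_1,\,\psi_2),\qquad kZ_Y=\phi_1\,(\alpha\phi_1,\,c_1\phi_1,\,\phi_2),\\
k\psi_Y&=-\omega\,(a_1\phi_1,\,a_2\phi_2)+\phi_1\,(e_1\psi_1\phi_1,\ e_0\psi_2\phi_1+c_2b\,\psi_1\phi_2),\\
k\phi_X&=-\omega\,(a_2\psi_1,\,a_1\psi_2)+\psi_1\,(e_2\psi_1\phi_1,\ e_0\psi_1\phi_2+c_1b\,\psi_2\phi_1).
\end{aligned} \tag{2}
$$

This is the semilinear system of [Hu] and [CCS, §5.1], whose variables are

$$
(h,\ell)=(\psi_1^2,\psi_1\psi_2)/p,\qquad (g,m)=(\phi_1^2,\phi_1\phi_2)/q.
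$$

Conversely, those variables and $p,q$ determine $\psi,\phi$ up to sign, and the signs can be chosen continuously on a simply connected domain.

The stability estimate uses only the shape of the last two equations: **$\psi_Y$ is linear in $\psi$ and quadratic in $\phi$, and symmetrically for $\phi_X$.** An equivalent bilinear structure underlies the existence theory of Holden and Raynaud [HR], from which I also take the use of monotone curves. Lenells [L] used square roots of Jacobians for the Hunter–Saxton equation.

### 2.2. Standard facts

This subsection recalls the existence theory of [BZ, Hu, HR] in our variables.

By (2), the two expressions for $Z_{XY}$ agree, and the energy form

$$d\mu=(-c_1\psi_2^2\,dX-c_2\phi_2^2\,dY)/k$$

is closed. Indeed, both claims are polynomial identities in $\psi,\phi$. They hold for $\psi_1,\phi_1>0$, because such values are attained by local smooth solutions of (1), which conserve energy. With $\sigma=x+\mu$ we have

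$$
\sigma_X\asymp p,\qquad -\sigma_Y\asymp q,\qquad |\psi_Y|\le Cq|\psi|,\qquad |\phi_X|\le Cp|\phi|. \tag{3}
$$

Data on the line $(X,Y)=(s,-s)$ must satisfy $Z'=Z_X-Z_Y$, that is,

$$
x'-\lambda_1t'=\psi_1^2,\qquad x'-\lambda_2t'=\phi_1^2,\qquad ku'=\psi_1\psi_2-\phi_1\phi_2. \tag{4}
$$

Such data, if smooth with $\psi,\phi\ne0$, give a unique smooth solution on $\mathbb R^2$, which depends smoothly on parameters. Its value at $(X,Y)$ depends only on the data between $s=X$ and $s=-Y$. Locally this is Picard iteration. On a square $[-n,n]^2$, the function $\sigma$ lies between its values at $\pm(n,-n)$. So (3) bounds $\int p\,dX$ and $\int q\,dY$, and then $|\log p|$ and $|\log q|$, which gives global existence.

A *Cauchy curve* is a curve with $dX\ge0\ge dY$ that meets every horizontal and vertical line. After rotation by $45^\circ$ it is a Lipschitz graph. A *resolved solution* is a smooth solution $U=(Z,\psi,\phi)$ of (2) on $\mathbb R^2$, with $\psi,\phi\neq0$, such that on some Cauchy curve $t$ is bounded and $x$ ranges over $\mathbb R$. Resolved solutions have the following properties.

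**Time slices.** On each horizontal or vertical line, $t$ is nondecreasing and $|dx|\le C|dt|$. Let the two lines through a point $P$ meet the given curve at $P'$ and $P''$. If $t(P)$ stays bounded, so do $x(P')-x(P)$ and $x(P'')-x(P)$. Hence $t$ ranges over $\mathbb R$ on each such line. Therefore $\Gamma_\tau=\partial\{t\ge\tau\}$ is a Cauchy curve. On it $x$ ranges over $\mathbb R$, and

$$dx=\psi_1^2\,dX=\phi_1^2\,|dY|. \tag{5}$$

**Energy.** Since $\mu_X\ge0\ge\mu_Y$, we have $\int_\Gamma d\mu=\sup\mu-\inf\mu$ for every Cauchy curve $\Gamma$. This is the energy of $U$.

**Graph.** The map $(t,x)$ is proper and onto. On the segment joining two points with the same $(t,x)$, either $t$ or $x$ is monotone, hence constant, and this forces $du=0$. So the image of $Z$ is the graph of a continuous function $u(x,t)$. For finite energy, $u$ is a conservative solution of (1) [Hu], and the conservative solution with given data is unique [CCDS]. Smooth data correspond to $Z=(0,s,u_0)$, $\psi=(1,R)$, $\phi=(1,S)$ in (4).

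### 2.3. The distance

A *path* is a continuous family $U^\theta$, $0\le\theta\le1$, of resolved solutions of energy at most $E$, smooth in $(X,Y,\theta)$ except at finitely many *breakpoints* $\theta$. The endpoints count as breakpoints. A change of the labels $X,Y$ is allowed at a breakpoint.

A dot denotes $\partial_\theta$. The two shifts are

$$w=\dot x-\lambda_1\dot t,\qquad z=\dot x-\lambda_2\dot t.$$

The length at time $\tau$ [CCS, Definition 6.1] is

$$
\|U\|_\tau=\int_0^1\sum_{j=0}^6\kappa_j\int_{\Gamma^\theta_\tau}\big(|J_j|\,\mathcal W^-dX+|H_j|\,\mathcal W^+|dY|\big)\,d\theta.
$$

Here $\mathcal W^-=1+\int_{-\infty}^xS^2$ and $\mathcal W^+=1+\int_x^\infty R^2$ lie in $[1,C]$, and

$$
\begin{gathered}
J_0=phw,\qquad J_1=pw,\qquad J_2=p\dot u,\\
J_3=p\Big(\dot\ell-\frac{\ell\dot h}{h}\Big)-\frac{p\dot t}{\alpha}\big(a_1(1-h)-(e_1-e_0)\ell\big),\qquad
J_4=\partial_\theta(ph)+\frac{2p\dot t}{\alpha}(a_1\ell-e_1h),\\
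J_5=\frac{\ell}{h}J_4,\qquad J_6=\partial_\theta(p-ph)-\frac{2e_0\dot t}{\alpha}(p-ph).
\end{gathered}
$$

The $H_j$ are obtained by replacing $(p,h,\ell,w,a_1,e_1)$ with $(q,g,m,z,-a_2,e_2)$.

For solutions $u,\hat u$ with $C_c^\infty$ data, let $d_*(u(\tau),\hat u(\tau))\in[0,\infty]$ be the infimum of $\|U\|_\tau$ over all paths from $u$ to $\hat u$. Relabelings that are smooth between breakpoints map paths to paths, so this includes the infimum over relabelings taken in [CCS].

The distance $d$ [CCS, Definitions 5.1, 5.2, 7.1] admits only paths that are *regular at time $\tau$*. This means that, except at breakpoints, the implications

$$
h=\ell_X=0\ \Rightarrow\ \ell_Y\ell_{XX}\ne0,\qquad h=g=0\ \Rightarrow\ \ell_X\neq0, \tag{6}
$$

and their mirror images for the other family, hold on $\{t=\tau\}$.

For general data, [CCS, Definition 7.2] takes approximations in $H^1\times L^2$ by generic $C_c^\infty$ data of energy at most $E$, and sets $d(u(\tau),\hat u(\tau))=\lim_n d(u^n(\tau),\hat u^n(\tau))$. We extend $d_*$ in the same way. Genericity of the approximations will play no role.

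## 3. The stability estimate

Define

$$
\Psi=\dot\psi-\frac{\dot t}{\alpha}(e_1\psi_1-a_1\psi_2,\ e_0\psi_2),\qquad
\Phi=\dot\phi-\frac{\dot t}{\alpha}(e_2\phi_1+a_2\phi_2,\ e_0\phi_2).
$$

Substituting $(ph,\,p\ell,\,p-ph)=(\psi_1^2,\,\psi_1\psi_2,\,\psi_2^2)$ gives

$$
J_3=\psi_1\Psi_2-\psi_2\Psi_1,\qquad J_4=2\psi_1\Psi_1,\qquad J_5=2\psi_2\Psi_1,\qquad J_6=2\psi_2\Psi_2.
$$

These are linear coordinates of the matrix $\psi\otimes\Psi$, so $\sum_{j\ge3}|J_j|\asymp|\psi||\Psi|$. The same holds for the $H_j$. Put

$$
A=|\psi|\,\big|(\Psi,w\psi,\dot u\psi)\big|,\qquad B=|\phi|\,\big|(\Phi,z\phi,\dot u\phi)\big|,\qquad N(\Gamma)=\int_\Gamma A\,dX+B\,|dY|.
$$

Then

$$\|U\|_\tau\asymp\int_0^1N(\Gamma^\theta_\tau)\,d\theta. \tag{7}$$

Fix a value of $\theta$ that is not a breakpoint. The functions $A$ and $B$ are locally Lipschitz.

**Lemma 1.** *Almost everywhere, $|A_Y|+|B_X|\le C_0(qA+pB)$, where $C_0$ depends only on the bounds in (H).*

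*Proof.* Let $Q=q|\dot\psi|+|\psi||\phi||\dot\phi|+q|\psi||\dot Z|$. System (2) and its $\theta$-derivative give

$$
|Z_Y|\le Cq,\qquad |\psi_Y|\le Cq|\psi|,\qquad |\dot\psi_Y|+|\psi||\dot Z_Y|\le CQ.
$$

The vector $V=(\Psi,w\psi,\dot u\psi)$ equals $(\dot\psi,0,0)$ plus a bilinear expression in $(\dot Z,\psi)$ whose coefficients are bounded Lipschitz functions of $Z$. By the product rule, $|V_Y|\le CQ$.

Now $|\dot\psi|\le|\Psi|+C|\dot Z||\psi|$, and likewise for $\dot\phi$. Hence

$$|A_Y|\le CqA+C|\psi|Q\le C\big(qA+pB+pq|\dot Z|\big).$$

Since $\lambda_2-\lambda_1\asymp1$, we have $|\dot Z|\le C(|w|+|z|+|\dot u|)$. Therefore

$$pq|\dot Z|\le Cq\cdot p(|w|+|\dot u|)+Cp\cdot q|z|\le C(qA+pB).$$

The bound for $B_X$ is symmetric. ∎

Let $\Omega=\{|t|\le T\}\subset\mathbb R^2$.

**Lemma 2.** *There is a smooth function $\Lambda$ with $|\Lambda|\le C$, $\Lambda_X\ge p$ and $\Lambda_Y\ge q$ on $\Omega$.*

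*Proof.* On a horizontal or vertical segment in $\Omega$, the function $\sigma=x+\mu$ varies by at most $CT+E$. By (3), $\int q\,dY\le C$ on each vertical segment, so $p$ varies there by a bounded factor. Likewise $q$ varies by a bounded factor on each horizontal segment.

Fix $0\le\chi\in C_c^\infty(-T,T)$ with $\int\chi=1$, and average $\sigma$ over these segments:

$$F_1(X)=\int\sigma\,\chi(t)\,t_Y\,dY,\qquad F_2(Y)=\int\sigma\,\chi(t)\,t_X\,dX.$$

On $\Omega$, both averages are within $C$ of $\sigma$. Since $(\chi(t)t_Y)_X=(\chi(t)t_X)_Y$ and $\sigma_Yt_X\le0$, integration by parts gives

$$
F_1'(X)=\int\chi(t)\,(\sigma_Xt_Y-\sigma_Yt_X)\,dY\ \ge\ \int\sigma_X\,\chi(t)\,t_Y\,dY\ \ge\ p/C\quad\text{on }\Omega.
$$

Symmetrically, $-F_2'\ge q/C$. Take $\Lambda=C(F_1-F_2)$. ∎

**Proposition 3.** *Any two Cauchy curves $\Gamma,\Gamma'\subset\Omega$ satisfy $N(\Gamma')\le CN(\Gamma)$. In particular, every path satisfies*

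$$\|U\|_\tau\le C\|U\|_0\qquad(|\tau|\le T). \tag{8}$$

*Proof.* By Lemmas 1 and 2, almost everywhere on $\Omega$,

$$
(e^{-C_0\Lambda}A)_Y+(e^{-C_0\Lambda}B)_X\ \le\ 0\ \le\ (e^{C_0\Lambda}A)_Y+(e^{C_0\Lambda}B)_X.
$$

Suppose $\Gamma'$ lies above $\Gamma$. Integrate the left inequality over the part of the region between them where $X,Y\le n$. This set is bounded and lies in $\Omega$. The outward fluxes through $X=n$ and $Y=n$ are nonnegative, because $A,B\ge0$. Since $|\Lambda|\le C$, letting $n\to\infty$ gives $N(\Gamma')\le CN(\Gamma)$.

If $\Gamma'$ lies below $\Gamma$, use the right inequality and $X,Y\ge-n$. In general, pass through the upper envelope of the two curves. Finally, (8) follows from (7). ∎

By time translation, the same holds in any strip $|t-\tau|\le T$. The next lemma shows that the distance does not collapse.

**Lemma 4.** *A path from $u$ to $\hat u$ satisfies $\|u(\cdot,\tau)-\hat u(\cdot,\tau)\|_{L^1}\le C\|U\|_\tau$.*

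*Proof.* The forms $dx-\lambda_1dt$, $dx-\lambda_2dt$, $du$ send $\dot Z$, $Z_X$, $Z_Y$ respectively to

$$(w,z,\dot u),\qquad(\psi_1^2,\,0,\,\psi_1\psi_2/k),\qquad(0,\,-\phi_1^2,\,\phi_1\phi_2/k).$$

Hence $|\det(\dot Z,Z_X,Z_Y)|\le C(At_Y+Bt_X)$. The graphs of the $u^\theta$ move continuously, so they cover the region between the graphs of $u$ and $\hat u$. For $0<r\le1$, the area formula and Proposition 3 give

$$
\int_\tau^{\tau+r}\!\!\int|u-\hat u|\,dx\,dt\le C\int_0^1\!\!\int_\tau^{\tau+r}N(\Gamma_t^\theta)\,dt\,d\theta\le Cr\|U\|_\tau.
$$

Divide by $r$, let $r\to0$, and use Fatou's lemma. ∎

By Lemma 4 and the energy bound, a path of finite length that starts in $H^1\times L^2$ stays in that space. So this need not be imposed separately.

## 4. Passing to regular paths

Call a point *degenerate* if

$$\psi_1=\psi_{1,X}=0\quad\text{and}\quad \psi_{1,XX}\cdot\phi_1\cdot\partial_u\lambda_1=0,$$

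or if the mirror condition holds. Recall that $\ell=\psi_1\psi_2/p$. Where $\psi_1=0$, we have $\psi_2\ne0$ and $k\psi_{1,Y}=-a_1\psi_2\phi_1^2$. So (6) and its mirror image say exactly that $\{t=\tau\}$ contains no degenerate point.

In [CCS] the bound $E$ is imposed on $\int(\alpha^2u_t^2+\gamma^2u_x^2)\,dx$ at time $\tau$. For regular paths this agrees with our bound, because no energy is concentrated. To see this, consider $\Gamma_\tau\cap\{\psi_1=0\}$. Almost everywhere on this set, $d\psi_1=0$, and $\phi_1dY=0$ by (5). Hence $\psi_{1,X}=0$ for $dX$-almost every point. Nondegeneracy then gives $\phi_1\ne0$, so $dY=0$. Repeating the argument gives $\psi_{1,XX}=0$, which is excluded. So the set is $dX$-null, and the other family is symmetric. At breakpoints the bound follows from Fatou's lemma.

**Proposition 5.** *Assume (G). For every path $U$, time $\tau$ and $\eta>0$, there is a path $\tilde U$ with the same endpoints, regular at time $\tau$, such that $\|\tilde U\|_\tau\le C(\|U\|_\tau+\eta)$.*

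*Proof.* We never change the path at a breakpoint, so we may assume that it is smooth for $0<\theta<1$. A degenerate point at time $\tau$ solves four equations in the three unknowns $(X,Y,\theta)$. We remove such points by perturbing data on a line, as in [BC1], while preserving the energy and the far field.

**Step 1: a local deformation.** Let $U_*$ be a resolved solution with $\psi_1(O)=0$. By (5), there are points with $\psi_1\phi_1\ne0$ arbitrarily far out on both ends of $\Gamma_\tau$. After relabeling $X$ and $Y$, we may assume that $O=(0,0)$ and that $\pm(1,-1)$ are such points.

Let $\rho\ge0$ be a bump of integral one supported in $(0,r)$, with $r$ small. For small $\varepsilon\in\mathbb R^7$ and $\delta\in\mathbb R$, change the data on the line $(s,-s)$ for $|s|<1$ as follows.

- Add $\varepsilon_1+\varepsilon_2s+\varepsilon_3s^2$ to $\psi_1$, add $\varepsilon_4$ to $\phi_1$, and add $\delta\rho$ to $\psi_2$.
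- Add $(\varepsilon_5,\varepsilon_6,\varepsilon_7)$ to $Z(0)$, and solve (4) for $Z$.
- Near $s=\pm1$, return $Z$ to its old values with a fixed cutoff, and solve (4) there for $\psi_1,\phi_1,\psi_2$. This is possible because $\psi_1\phi_1\ne0$.

Then solve (2). The solution is unchanged in the quadrants $\{\pm X\ge1,\ \pm Y\le-1\}$, so it is again a resolved solution.

Since $\psi_1(O)=0$, we have $\int|\psi_1|\rho\,ds=O(r)$. Thus, at $(\varepsilon,\delta)=0$, the derivative $\partial_\delta Z$ is $O(r)$ on the line, and is $O(r)$ in $C^1$ near $s=\pm1$. The $\delta$-derivative of the energy is therefore

$$-(2c_1\psi_2/k)(O)+O(r),$$

which is nonzero for small $r$. By the implicit function theorem, choose $\delta=\delta(\varepsilon)$ so that the energy is unchanged.

The same recipe applies to all solutions near $U_*$. It takes smooth families to smooth families and is the identity at $\varepsilon=0$. Moreover,

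$$\varepsilon\mapsto(Z,\phi_1,\psi_1,\psi_{1,X},\psi_{1,XX})(O) \tag{9}$$

has an invertible differential at $0$. Indeed, $\rho$ vanishes near $0$. By (2), $\psi_{1,X}-\psi_1'$ is a function of the data, and $\psi_{1,XX}-\psi_1''$ is a function of the data and their first derivatives. So the differential is triangular with nonzero diagonal.

**Step 2: a compact set.** Let $K\subset\mathbb R^2\times(0,1)$ be compact. At each degenerate point $(O,\theta_0)\in K$, apply Step 1 or its mirror image to the path, with parameter $\zeta(\theta)\varepsilon$. Here $\zeta$ is a cutoff of small support that equals one near $\theta_0$.

The differential of (9) stays invertible at nearby points. By compactness, finitely many of these deformations suffice for all degenerate points of each family in $K$. Compose them to obtain one deformation with parameter $\varepsilon\in\mathbb R^n$.

The degenerate points at time $\tau$ are the zeros of the three maps

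$$(t-\tau,\ \psi_1,\ \psi_{1,X},\ f),\qquad f\in\{\psi_{1,XX},\ \phi_1,\ \partial_u\lambda_1(x,u)\},$$

and of their mirror images. By (9) and (G), each map is a submersion at its zeros in $K\times\{0\}$. By compactness, the same holds at its zeros over $K$ with $\varepsilon$ small. These zeros therefore lie in manifolds of dimension $3+n-4=n-1$, whose projections to $\mathbb R^n$ have measure zero. So there are arbitrarily small $\varepsilon$ for which $K$ contains no degenerate point at time $\tau$.

**Step 3: exhaustion.** Let $\Sigma=\bigcup_\theta\Gamma_\tau^\theta\times\{\theta\}$, formed with the curves of the *original* path. Both ends of these curves lie in the unchanged quadrants, locally uniformly in $\theta$ by the monotonicity of $t$. So on $\Sigma$, each application of Step 2 changes the path only within a compact subset of $\mathbb R^2\times(0,1)$.

Apply Step 2 successively to a compact exhaustion $K_1\subset K_2\subset\cdots$ of $\mathbb R^2\times(0,1)$. After stage $j$, choose $r_j>0$ so that a change of size $r_j$ in $C^2(K_j)$ creates in $K_j$ neither a degenerate point at time $\tau$ nor a zero of $\psi$ or $\phi$. Make the $i$-th change so small that:

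- it is less than $2^{-i}$ in $C^i([-i,i]^2\times[0,1])$, and uniformly on $\Sigma$;
- it is less than $2^{-i}r_j$ in $C^2(K_j)$ for every $j<i$;
- it increases $\int_0^1N(\Gamma_\tau^\theta)\,d\theta$, taken over the original curves, by at most $2^{-i}\eta$.

The limit $\tilde U$ is continuous, is smooth for $0<\theta<1$, and has the same endpoints. For $0<\theta<1$ it has no degenerate point at time $\tau$. Since $|\tilde Z-Z|\le1$ on $\Sigma$, it consists of resolved solutions. By Fatou's lemma and (7), its energy is at most $E$, and

$$\int_0^1\tilde N(\Gamma_\tau^\theta)\,d\theta\le C\|U\|_\tau+\eta.$$

Both $\Gamma_\tau^\theta$ and $\tilde\Gamma_\tau^\theta$ lie in $\{|\tilde t-\tau|\le1\}$. Proposition 3 and (7) finish the proof. ∎

## 5. Proof of the theorem

First take $C_c^\infty$ data. Taking the infimum over paths in (8) gives (a). The inequality $d_*\le d$ holds by definition, and Proposition 5 gives $d\le Cd_*$. Hence

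$$d(u(t),\hat u(t))\le C\,d_*(u(t),\hat u(t))\le C\,d_*(u(0),\hat u(0))\le C\,d(u(0),\hat u(0)).$$

For data in $H^1\times L^2$, these inequalities hold for each approximating pair $u^n,\hat u^n$, with constants independent of $n$. They therefore pass to the limit. ∎

**Remark.** The limit in [CCS, Definition 7.2] can depend on the approximating sequences. Indeed, $d$ dominates the $L^1$ distance by Lemma 4, while for $0\neq f\in C_c^\infty$ the functions $n^{-3/4}f(x/n)$ tend to zero in $H^1$ and are unbounded in $L^1$. One can fix a sequence for each datum and take the upper limit, which preserves the triangle inequality. One can also take the infimum of the lower limits over all sequences. Our inequalities hold term by term, so the theorem holds under either convention, and for the limits themselves whenever they exist.

## Appendix. Why second derivatives must be bounded

This example is not used above. Let $\beta=0$, $\alpha=\alpha(x)$ and $\gamma=\alpha\,(1+\frac12e^{-x^2}\tanh u)$. Choose $\log\alpha$ smooth and bounded in $C^1$, with $\alpha'/\alpha=\cos 2n(x-20n)$ for $|x-20n|\le5$ and all $n\ge1$. Then (G) holds, and so does (H) except for the bound on second derivatives.

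Fix $n$ and move the origin to $20n$. Take $u_0=\hat u_0=0$ and $\alpha u_1=f(x)\cos nx$, with $0\ne f\in C_c^\infty(-1,1)$. Let $\alpha\hat u_1$ be the translate of $\alpha u_1$ by $\pi/(2n)$. Sliding one profile to the other, with the shift cut off outside the support, gives $d(u(0),\hat u(0))=O(1/n)$.

On the support of the solutions, $\gamma/\alpha-1$ is exponentially small in $n$. So for large $n$ and $t\le1$ both solutions are smooth, and up to exponentially small errors

$$R_t-R_x=-S\cos2nx,\qquad S_t+S_x=R\cos2nx.$$

Let $M=\frac12\int x(R^2+S^2)\,dx$. For this linear system, $M'(0)=0$ and $M''=2\int RS\cos2nx\,dx$. By Duhamel's formula, $R$ and $S$ differ from free waves by $O(t)$ in $L^2$. Hence $M''=\pm\frac12\int f^2+O(t)+o(1)$ as $n\to\infty$, with opposite signs for $u$ and $\hat u$. Thus

$$M(t)-\hat M(t)=\tfrac12t^2\!\int f^2+O(t^3)+o(1).$$

At a fixed small $t$, the Kantorovich–Rubinstein distance between the two energy measures stays away from zero. That distance is at most $Cd$ by [CCS, Proposition 7.3], whose proof involves only first derivatives. So no uniform Lipschitz constant exists for these coefficients.
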